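\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\ind}{{\rm ind}}

\begin{document}

\title[Rank and specialization of higher Chow cycles]{Rank and specialization of higher Chow cycles from cyclic cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the explicit $(2,1)$- and $(4,1)$-cycles which Ma and Sato constructed on the Fano varieties of lines on cyclic cubic fourfolds, and proved to be indecomposable for very general parameters.
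We show that their construction can be performed in $2700$ ways on a general cyclic cubic fourfold.
There is a dense Zariski open set of the moduli space with the following properties.
At every non-algebraic point, the cycles generate a group of rank $5400$ in the indecomposable part.
At every point, whatever the Picard number, at least $2682$ of the $2700$ constructions give a non-torsion indecomposable part.
On the whole moduli space, torsion can occur only in codimension $\geq 5$, and only at finitely many points of Picard number $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $X$ be a smooth projective complex variety and $\CH^p(X,1)$ be its higher Chow group \cite{Bl}.
The essential part of this group is the \textit{indecomposable part}
\[
\CH^p(X,1)_{\ind}={\rm Coker}\,(\CH^{p-1}(X)\otimes\C^{\times}\to\CH^p(X,1)).
\]
Explicit families of cycles are usually shown to be nontrivial in this quotient only for very general parameters.
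Such a result leaves out countably many unspecified divisors.
In particular, it says nothing about the Noether--Lefschetz loci, where new decomposable cycles appear.

Ma and Sato \cite{MS} gave the first explicit families of such cycles on holomorphic symplectic manifolds.
Let $W=(g=0)\subset\proj^4$ be a smooth cubic threefold, $Y=(s^3=g)\subset\proj^5$ be the associated cyclic cubic fourfold, and $X=F(Y)$ be its Fano variety of lines.
They take
\begin{equation}\label{eqn: MS}
g=F(x_0,\dots,x_3)-x_5(x_0x_3-x_1x_2)-tx_0x_5^2
\end{equation}
with two tangency conditions on $F$, and construct $\xi_2\in\CH^2(X,1)$ and $\xi_4\in\CH^4(X,1)$.
Their main theorem says that the indecomposable parts of $\xi_2$ and $\xi_4$ are non-torsion for very general $(F,t)$.

The cycles depend only on the hyperplane $x_0=0$, which cuts out on $W$ a cubic surface isomorphic to
\begin{equation}\label{eqn: G}
G:=xyz+w^2(x+y+w)=0.
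\end{equation}
This surface has singularities $A_2+2A_1$.
We call a hyperplane $\Pi$ \textit{special} for $W$ if $W\cap\Pi$ is projectively equivalent to \eqref{eqn: G}.
Every special hyperplane gives cycles $\xi_2,\xi_4$ (\S\ref{ssec: cycles}).
The purpose of this paper is twofold:
\begin{enumerate}
\item Control the parameters at which these cycles can become torsion.
\item Determine the group generated by the cycles from all special hyperplanes.
\end{enumerate}

The Picard number of $X$ has the form $\rho(X)=2n+1$ with $0\leq n\leq10$.
Our first result has no genericity assumption.

\begin{theorem}\label{thm: all}
Let $W$ be a smooth cubic threefold and $\Pi$ be a special hyperplane.
Suppose that the indecomposable part of $\xi_2$ or of $\xi_4$ is torsion.
\begin{enumerate}
\item If $\rho(X)=2n+1$, then $(W,\Pi)$ can be defined over a field of transcendence degree at most $\min(n,10-n)$ over $\Q$.
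\item Up to isomorphism, there are only finitely many such pairs $(W,\Pi)$ with $\rho(X)=1$.
\end{enumerate}
\end{theorem}

Thus, in the $10$-dimensional moduli space $\mathcal{M}$ of smooth cubic threefolds, the exceptional divisors allowed in \cite{MS} are replaced by subvarieties of dimension $\leq5$.
For $p=2,4$, let $\Xi^p(W)\subset\CH^p(X,1)_{\ind}$ be the subgroup generated by the cycles $\xi_p$ of all special hyperplanes and their translates under the covering group of $Y\to\proj^4$.

\begin{theorem}\label{thm: open}
There exist a dense Zariski open set $\mathcal{M}^{\circ}\subset\mathcal{M}$ and an integer $d_0$ such that every $W\in\mathcal{M}^{\circ}$ has exactly $2700$ special hyperplanes and satisfies the following for $p=2,4$.
\begin{enumerate}
\item If $W$ cannot be defined over $\Qb$, then $\Xi^p(W)\simeq\Z^{5400}$.
\item The indecomposable part of $\xi_p$ is non-torsion for at least $2682$ special hyperplanes, and for all of them if $\rho(X)=1$ or $21$.
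\item Suppose that $W$ cannot be defined over a number field of degree $\leq d_0$. Then $\Xi^p(W)$ has rank $\geq5364$ if $\rho(X)\leq19$, and rank $5400$ if $\rho(X)=1$.
\end{enumerate}
\end{theorem}

The assertion (2) applies to every point of $\mathcal{M}^{\circ}$, including the Noether--Lefschetz loci and the CM points.
We expect it to hold with $2700$ in place of $2682$.
This is not proved here when $W$ is defined over $\Qb$ and $3\leq\rho(X)\leq19$.
We also do not know whether a pair as in Theorem \ref{thm: all} exists at all.

Besides \cite{MS}, the closest earlier works are those of Collino \cite{Co}, who obtained infinitely many $(3,1)$-cycles on general cubic fourfolds from singular hyperplane sections, and of Sato \cite{Sa}, who obtained rank $\geq2$ on very general Eisenstein $K3$ surfaces in certain families.
The proof in \cite{MS} degenerates $\xi_2$ to Sato's cycle.
We use the construction of \cite{MS}, but none of these nontriviality theorems.

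Our starting point is a formula for the derivative of the regulator.
Let $R$ be the Jacobian ring of $W$ and $u$ be the equation of $\Pi$.
Multiplication by $u$ is an isomorphism $R_2\to R_3$, and we find that one eigencomponent of the derivative is a nonzero multiple of the \textit{inverse} of this map.
Hence it has maximal rank everywhere, which gives Theorem \ref{thm: all} (1).
It also remembers $\Pi$.
Together with a monodromy argument, this separates the cycles from different hyperplanes.
Infinitesimal methods of this kind go back to Griffiths; see \cite{Mu} for their use with higher Chow cycles.

To reach a Zariski open set we use the Ax--Schanuel theorem \cite{BCFN}, \cite{BT} and o-minimality.
For non-algebraic points we follow the pattern of Baldi--Klingler--Ullmo \cite{BKU} and Kerr--Tayou \cite{KT}.
For algebraic points with $\rho(X)\leq19$ we apply Ax--Schanuel to the real regulator.
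When $\rho(X)=21$ the transcendental part of the real regulator vanishes, and we use instead the strategy of Pila--Zannier \cite{PZ}.
The Galois orbits are then estimated through the Brauer group, by a theorem of Kahn \cite{Ka} and complex multiplication (cf.~\cite{OS}).

In \S\ref{sec: prelim} we set up the cycles and their regulators.
The derivative is computed in \S\ref{sec: derivative}.
In \S\ref{sec: 2700} we count the special hyperplanes and prove the independence of their normal functions.
\S\ref{sec: generic} contains the transcendence arguments, and \S\ref{sec: CM} treats $\rho(X)=21$.
The proofs are completed in \S\ref{sec: proof}.

\section{Preliminaries}\label{sec: prelim}

In this section we fix the notation for cohomology, cycles and families.
We write $\omega=e^{2\pi i/3}$, $K=\Q(\omega)$ and $\OO=\Z[\omega]$.

\subsection{Cyclic cubic fourfolds}\label{ssec: Hodge}

Let $\PP_k$ be the space of forms of degree $k$ in $u,x,y,z,w$.
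For a smooth $g\in\PP_3$, the Jacobian ring $R=\PP/J$ is Gorenstein with socle $R_5$, and $\dim R_2=\dim R_3=10$.
Put $\Phi=s^3-g$.
Let $\Lambda$ be the primitive part of $H^4(Y,\Z)$ and $H=\Lambda_{\Q}$.
The intersection form $\langle\,,\,\rangle$ on $H$ has signature $(20,2)$.

We let $\omega$ act on cohomology and on cycles by the pullback under $s\mapsto\omega s$.
Then $\dim_KH=11$, and $H_{\C}=H_+\oplus H_-$ with eigenvalues $\omega,\bar{\omega}$.
The components of a vector are denoted by superscripts $\pm$.
By Griffiths \cite{Gr}, with $\Omega$ the standard $5$-form on $\proj^5$, the line $H^{3,1}\subset H_+$ is spanned by $\varpi={\rm Res}\,\Omega/\Phi^2$, and
\begin{equation}\label{eqn: R2}
F^3H_-=0,\qquad R_2\simeq F^2H_-,\quad q\mapsto{\rm Res}\,sq\Omega/\Phi^3.
\end{equation}
A first order deformation $v\in R_3$ acts on the graded pieces of the Hodge filtration by multiplication, up to nonzero constants.
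In particular, $[\varpi]\in\proj(H_+)$ is a local isomorphism on the Kuranishi space of $W$ (local Torelli).

Let $N\subset H$ be the space of Hodge classes, $T=N^{\perp}$ and $n=\dim_KN$.
The universal line induces an isomorphism $H^4(Y,\Z)(1)\simeq H^2(X,\Z)$ of Hodge structures \cite{BD}, so $\rho(X)=2n+1$.

\subsection{The cycles of Ma and Sato}\label{ssec: cycles}

Special hyperplanes are recognized as follows.

\begin{lemma}\label{lem: normal form}
Let $c(x,y,w)$ be a cubic form with $c(0,0,1)\neq0$ such that each of $c|_{x=0}$ and $c|_{y=0}$ has a double root and a simple root.
Then $xyz+c$ is linearly equivalent to $G$.
\end{lemma}

\begin{proof}
Adding multiples of $x,y$ to $w$, we put both double roots on $w=0$.
The terms divisible by $xy$ can be absorbed in $z$.
We are left with $xyz+w^2(\alpha x+\beta y+\delta w)$, where $\alpha\beta\delta\ne0$, and we rescale.
\end{proof}

The conditions imposed on $F$ in \cite{MS} thus imply that $x_0=0$ is special for \eqref{eqn: MS}.

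Let $\Pi=(u=0)$ be special, and write $g=G+uQ$ with $Q\in\PP_2$.
Put $Z=Y\cap(u=0)$.
The surfaces $\hat{C}_1=Z\cap(x=0)$ and $\hat{C}_2=Z\cap(y=0)$ are cones over cuspidal plane cubics $C_1,C_2$.
Their common vertex is the point $p_0$ at which only $z$ is nonzero, and $C_1\cap C_2$ consists of the three points $s^3=w^3$.
The group
\[
L_{\Pi}=H_1(C_1\cup C_2,\Z)
\]
is a free $\OO$-module of rank $1$, identified with the group of divisors of degree $0$ on $C_1\cap C_2$.

For $\lambda\in L_{\Pi}$ choose functions $\phi_i$ on $C_i$ with ${\rm div}(\phi_1)=\lambda=-{\rm div}(\phi_2)$.
The rulings of $\hat{C}_i$ embed $C_i$ in $X$, and we set
\[
\xi_4(\lambda)=\sum_i(C_i,\phi_i)\in\CH^4(X,1),\qquad
\zeta(\lambda)=\sum_i(\hat{C}_i,\phi_i)\in\CH^3(Y,1).
\]
The universal line sends $\xi_4(\lambda)$ to $\zeta(\lambda)$.
We define $\xi_2(\lambda)\in\CH^2(X,1)$ as the image of $\zeta(\lambda)$ under the transposed correspondence.
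When $\lambda$ is a difference of two points, i.e., a generator of $L_{\Pi}$, these are the cycles $\xi_4,\xi_2$ of Ma and Sato (see \cite[Lemma 6.3]{MS}).

The indecomposable parts depend only on $\lambda$, and are $\OO$-linear in $\lambda$.
We extend them linearly to $\bigoplus_{\Pi}L_{\Pi}$, so that $\Xi^p(W)$ is the image of this module.
An element $\lambda\in\bigoplus_{\Pi}L_{\Pi}\otimes\Q$ is called a \textit{relation} if $\xi_2(\lambda)=0$ in $\CH^2(X,1)_{\ind}\otimes\Q$.
The relations form a $K$-vector space.
Since correspondences preserve decomposable cycles, $\lambda$ is a relation whenever the indecomposable part of $\xi_4(\lambda)$ is torsion.
Hence it suffices to treat $p=2$.

\subsection{Regulators}\label{ssec: regulator}

Solving the equation of $Z$ for $z$, we see that $Z-(\hat{C}_1\cup\hat{C}_2)\simeq\C^{\times}\times\C^2$.
This has Borel--Moore homology only in degrees $5$ and $6$.
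Therefore $H_4(Z)$ is generated by the linear sections $\hat{C}_i$ of $Y$, and
\[
H_3(Z)\simeq H_3(\hat{C}_1\cup\hat{C}_2)\simeq L_{\Pi}.
\]
The localization sequence becomes an extension of mixed Hodge structures
\begin{equation}\label{eqn: extension}
0\to H\to H^4(Y-Z,\Q)\to L_{\Pi}\otimes\Q(-3)\to0.
\end{equation}
Lift $\lambda\in L_{\Pi}$ to an integral class $\gamma$ and to a class $e\in F^3$, and put
\[
\nu(\lambda)=e-\gamma\in H_{\C}.
\]
The class of $\zeta(\lambda)$ in $H^5_Z(Y)=H_3(Z)$ is represented by the chain $\sum_i\phi_i^{-1}(\R_{\leq0})$ on the cones, so it is $\lambda$ up to sign.
By the description of the regulator as an extension class (see \cite{Sc}), $\nu(\lambda)$ represents the primitive part of the regulator of $\zeta(\lambda)$, up to sign and the Tate twist.
Modulo $H+\C\varpi$, the map $\nu$ extends $K$-linearly to $\bigoplus_{\Pi}L_{\Pi}\otimes\Q$.
The component $\nu^-(\lambda)$ does not depend on $e$.

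The regulator commutes with correspondences, and sends decomposable $(2,1)$-cycles into ${\rm NS}(X)\otimes\C^{\times}$.
Hence, for integral $\lambda$ and $l\geq1$,
\begin{equation}\label{eqn: torsion}
l\,\xi_2(\lambda)\text{ is decomposable}\quad\Longrightarrow\quad
l\,\nu(\lambda)\in\Lambda^{\vee}+\C\varpi+N_{\C}.
\end{equation}

\subsection{Marked families}\label{ssec: marked}

A \textit{marked family} consists of the following data:
\begin{itemize}
\item a smooth irreducible affine variety $B$ of positive dimension;
\item an algebraic family $(g_b)_{b\in B}$ of smooth cubic forms whose Kodaira--Spencer maps $T_bB\to R_3$ are injective;
\item algebraic families of special hyperplanes $\Pi_1,\dots,\Pi_{\mu}$, with flat generators $\lambda_i$ of $L_{\Pi_i}$.
\end{itemize}
Note that $\dim B\leq10$.
The extensions \eqref{eqn: extension}, pulled back by the $\lambda_i$, combine into a variation of mixed Hodge structure
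\[
0\to H\to V\to\Q(-3)^{\mu}\to0
\]
on $B$.
It has an integral structure, and is admissible because it comes from geometry.
We choose the lifts $e_i$ of $\lambda_i$ as algebraic sections of $F^3V$.
On a simply connected open set we choose flat lifts $\gamma_i$, put $\nu_i=e_i-\gamma_i$, and obtain a holomorphic map
\[
\pi=(\varpi,\nu_1,\dots,\nu_{\mu})\quad\text{with values in}\quad\mathbb{D}:=(H_+-0)\times H_{\C}^{\mu}.
\]

\begin{lemma}\label{lem: spread}
Suppose that the marked family is defined over $\Qb$.
Let $\lambda$ be a relation at $b\in B(\C)$, and $S$ be the $\Qb$-Zariski closure of $b$.
On a small ball in the smooth locus of $S$, there are a flat $K$-subspace $N\subset H$ of dimension $n(b)$ and a flat vector $\beta\in H$ such that everywhere $N$ consists of Hodge classes and $\nu^-(\lambda)\in\beta^-+N_-$.
\end{lemma}

\begin{proof}
A very general point of $S(\C)$ is conjugate to $b$ under ${\rm Aut}(\C/\Qb)$.
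It has the same Picard number and the same relations as $b$.
By \eqref{eqn: torsion} it satisfies the two conditions for some $(N,\beta)$.
There are countably many such pairs, and each defines a closed analytic subset of the ball.
By Baire's theorem one of these subsets is the whole ball.
\end{proof}

\section{The derivative of the regulator}\label{sec: derivative}

In this section we differentiate $\nu^-$ and prove Theorem \ref{thm: all} (1).

\subsection{Multiplication by $u$}\label{ssec: u}

For later use we consider the forms
\[
G_{\delta}=xyz+w^2(x+y+\delta w),\qquad\delta\in\C.
\]
For $\delta\neq0$ they are equivalent to $G$.
The singular scheme $\Sigma\subset\Pi$ of $G_{\delta}=0$ is supported at the three coordinate points on $w=0$.
Two of them are nodes.
At $p_0$, in the chart $z=1$, the scheme $\Sigma$ is given by
\begin{equation}\label{eqn: Sigma}
x=y=-w^2,\qquad w^2(3\delta-4w)=0.
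\end{equation}
Thus $p_0$ is of type $A_2$ for $\delta\ne0$ and of type $A_3$ for $\delta=0$.
In both cases $\Sigma$ spans $\Pi$.
If $G_{\delta}+uQ$ is smooth, then $Q$ is invertible on $\Sigma$.

The identity component of the stabilizer of $G_{\delta}$ in ${\rm GL}_4$ preserves the plane $w=0$ through the singular points, and the planes $x=0$, $y=0$ of the tangent cone at $p_0$.
Comparing the terms divisible by $xy$, we see that it is diagonal.
It follows that it is trivial for $\delta\neq0$, and is $\C^{\times}$ with weights $(-2,-2,4,1)$ for $\delta=0$.

\begin{lemma}\label{lem: Lefschetz}
Let $g=G_{\delta}+uQ$ be smooth.
The map $u\colon R_2\to R_3$ is bijective if $\delta\ne0$, and has kernel of dimension $\leq1$ if $\delta=0$.
\end{lemma}

\begin{proof}
Suppose that $uq=l_0\partial_ug+\sum_il_i\partial_ig$ with linear forms $l_0,l_i$, where $\partial_i$ runs over the derivatives in $x,y,z,w$.
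Restriction to $\Sigma$ gives $l_0|_{\Sigma}=0$, hence $l_0|_{\Pi}=0$.
Restriction to $\Pi$ then shows that the vector field $\sum_i(l_i|_{\Pi})\partial_i$ annihilates $G_{\delta}$.
If this vector field is zero, then $l_0$ and all $l_i$ are multiples of $u$, and $q\in J_2$.
So the dimension of the kernel is at most that of the stabilizer.
\end{proof}

Let $\A\simeq\A^{10}$ be the space of $Q\in\PP_2$ in which $z^2$ has coefficient $1$ and $xy,xz,yz,w^2$ have coefficient $0$.
Let $\A^{\circ}\subset\A$ be the affine open set where $G+uQ$ is smooth.
By translating $x,y,z,w$ by multiples of $u$ and rescaling $u$, every pair $(W,\Pi)$ can be represented by a point of $\A^{\circ}$.
The coefficients of the five monomials above in the five partial derivatives of $g$ form an invertible matrix.
Hence the tangent space of $\A$ maps isomorphically to $R_2$.
The Kodaira--Spencer map is $q\mapsto uq$.
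By Lemma \ref{lem: Lefschetz}, $\A^{\circ}$ is a marked family with $\mu=1$, defined over $K$.

\subsection{The formula}

\begin{proposition}\label{prop: derivative}
Let $Q$ run over the quadrics such that $G+uQ$ is smooth, and let $0\ne\lambda\in L_{\Pi}$.
There is a constant $c\neq0$ such that the derivative of $\nu^-(\lambda)$ in any direction $q\in\PP_2$ is
\[
\partial_q\nu^-(\lambda)=c\,[q]\ \in R_2\simeq F^2H_-.
\]
\end{proposition}

\begin{proof}
The form
\[
\Theta=\frac{s\,\Omega}{u\,\Phi^2}
\]
is regular on the complement of $Y\cup(u=0)$ in $\proj^5$.
Its residue along $Y-Z$ is a class $\eta\in H^4(Y-Z,\C)_-$.
Differentiating its periods under the integral sign, we obtain
\begin{equation}\label{eqn: eta}
\nabla_q\eta=2\,{\rm Res}\,\frac{sq\,\Omega}{\Phi^3}=2[q].
\end{equation}

We claim that $\eta\in F^3$.
The divisor $Y+(u=0)$ has normal crossings outside the three singular points of $Z$.
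At each of them we can replace the local coordinate $u$ by $u'=uQ$, and choose the other coordinates so that
\[
\Phi=s^3-y_1y_2-y_3^k-u',\qquad k=2\text{ or }3.
\]
Take the weighted blow-up with weights $(6,3,3,6/k,2)$ on $(u',y_1,y_2,y_3,s)$.
The divisor $u'\Phi=0$ is weighted homogeneous, and has normal crossings off the origin.
So its total transform has normal crossings in the orbifold charts.
Up to a unit, $\Theta$ is $s\,du'dy_1dy_2dy_3ds/(u'\Phi^2)$, which has weight
\[
2+(3+3+6/k+2)-12=6/k-2\geq0.
\]
Hence $\Theta$ has a double pole along the strict transform of $Y$, and at most logarithmic poles along the other components.

For a normal crossing divisor, the logarithmic complex with its Hodge filtration is filtered quasi-isomorphic to the meromorphic complex with the pole order filtration \cite[3.1.11]{De}.
This local statement passes to finite quotients, where the logarithmic complex still computes the Hodge filtration \cite[\S1]{St}.
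Thus $[\Theta]\in F^4H^5$.
The residue map has type $(-1,-1)$, which proves the claim.

Since $F^3H_-=0$, the space $F^3H^4(Y-Z)_-$ maps isomorphically to the line $(L_{\Pi}\otimes\C)_-$.
By \eqref{eqn: eta}, the image of $\eta$ in this line is flat.
It is nonzero, for otherwise $\eta$ would vanish identically, against \eqref{eqn: eta}.
Therefore $e^-$ is a nonzero constant multiple of $\eta$.
As $\gamma$ is flat, the assertion follows from \eqref{eqn: eta}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: all} (1)}

Represent $(W,\Pi)$ by $b\in\A^{\circ}$ and apply Lemma \ref{lem: spread}.
We have to bound $\dim S$.
Let $\mathcal{T}\subset R_2$ be the tangent space of $S$ at a point of the ball.
Differentiating $\nu^-(\lambda)\in\beta^-+N_-$, we get $\mathcal{T}\subset N_-$ by Proposition \ref{prop: derivative}.
Thus $\dim S\leq n$.

On the other hand, the flat subspace $N_-$ stays in $F^2$ along $S$.
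Hence $(u\mathcal{T})\cdot N_-=0$ in $R_5$.
The pairing $R_3\times R_2\to R_5$ is perfect and $u$ is injective, so $\dim S\leq10-n$.
\qed

\section{Special hyperplanes of a general cubic threefold}\label{sec: 2700}

In this section we count the special hyperplanes and prove that their normal functions are independent.

\subsection{The number of special hyperplanes}

\begin{proposition}\label{prop: 2700}
A general cubic threefold has exactly $2700$ special hyperplanes.
\end{proposition}

\begin{proof}
We write $V_i$ for a subspace of dimension $i$ of $V_5=\C^5$, and use coordinates with $V_i=(y_{i+1}=\dots=y_5=0)$.
Let $\mathcal{F}$ be the variety of triples $(g,V_2\subset V_3)$ such that $g$ is smooth and $g|_{V_3}=y_3^2l$ for a linear form $l$.
It is open in a vector bundle over a flag variety, hence smooth, and has dimension $36$.
Its fiber $\Gamma$ over a general $g$ is the smooth projective curve of lines of the second type.
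This curve belongs to $|\mathcal{O}(2)|$ on the Fano surface, which has degree $45$ (\cite{CG}, \cite[Chapter 5]{Hu}).
So $\deg V_2=-90$ on $\Gamma$.

Subsets of codimension $\geq2$ in $\mathcal{F}$ do not meet the general fiber, and we discard them freely.
First, we may assume $l|_{V_2}\ne0$.
Let $V_1$ be its kernel and $V_4$ be the tangent hyperplane of $W$ at $V_1$.
Then
\[
g|_{V_4}=y_1y_4m+y_3^2l+y_4c,
\]
where $m$ and $c$ are forms of degree $1$ and $2$ in $y_2,y_3,y_4$, which vary freely in $\mathcal{F}$.
We may assume that $m\notin\C y_4$.
On the plane $\mathcal{K}=(m=0)\subset V_4/V_1$, with coordinates $y_4,w$, the form $g$ induces a binary cubic
\[
f=aw^3+y_4c|_{\mathcal{K}}.
\]
Here $a$ is a nonzero function of $(l,m)$, and $c|_{\mathcal{K}}$ is arbitrary.
Hence the locus where $a={\rm disc}(f)=0$ and the locus where $f$ has a triple root have codimension $2$.
Outside them ${\rm disc}(f)$ defines a smooth divisor in $\mathcal{F}$.
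By generic smoothness its zeros on $\Gamma$ are simple.
At each zero, $V_4$ is special by Lemma \ref{lem: normal form}.
Conversely, every special hyperplane arises from exactly two zeros: $V_1$ is the $A_2$-point, and $V_3$ is one of the two planes of its tangent cone.

It remains to compute the degree of ${\rm disc}(f)$, which is a section of $(\det\mathcal{K})^{-6}$.
Put $d_i=\deg(V_i/V_{i-1})$, so that $\sum d_i=0$ and $d_1+d_2=-90$.
The derivative of $g$ along the line gives a map $V_5/V_3\to{\rm Sym}^2V_2^{\vee}$.
This pencil of binary quadrics has no base point, because $W$ is smooth.
Its resultant therefore trivializes $\det(V_5/V_3)^{-2}\otimes(\det V_2)^{-4}$.
It follows that $d_4+d_5=180$ and $d_3=-90$.
The coefficients of $y_2y_3^2$ and $y_1^2y_5$ in $g$ vanish nowhere, so $d_2+2d_3=0$ and $2d_1+d_5=0$.
Thus
\[
(d_1,\dots,d_5)=(-270,\,180,\,-90,\,-360,\,540).
\]
The form $m$ is a surjection from $V_4/V_1$ onto a line bundle of degree $-d_1-d_4$.
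Hence
\[
\deg\mathcal{K}=(d_2+d_3+d_4)+(d_1+d_4)=-900,
\]
and ${\rm disc}(f)$ has $5400$ zeros.
\end{proof}

\subsection{Independence}

Let $\mathcal{I}$ be the variety of pairs $(g,\Pi)$ with $g$ smooth and $\Pi$ special.
It is smooth and irreducible of dimension $4+16+15=35$.
By Lemma \ref{lem: Lefschetz} we have $u\PP_2+J_3=\PP_3$, so the projection $\mathcal{I}\to\PP_3$ is \'etale.
Let $\mathcal{U}\subset\PP_3$ be a ${\rm GL}_5$-invariant dense open set, defined over $\Q$, over which it is finite.
On $\mathcal{U}$ we have the local system $L=\bigoplus_{\Pi}L_{\Pi}\otimes\Q$, of rank $2700$ over $K$.

\begin{lemma}\label{lem: loop}
There is a loop in $\mathcal{U}$ whose monodromy acts by $\omega^{\pm1}$ on one summand of $L$, and trivially on all but at most two summands.
\end{lemma}

\begin{proof}
Let $\mathcal{D}\subset\PP_3$ be the closure of the set of forms equivalent to some $G_0+uQ$.
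Take a general point $g=G_0+uQ$ of $\mathcal{D}$.
It defines a smooth cubic by Bertini's theorem, and $T_g\mathcal{D}=u\PP_2+J_3$.
By \eqref{eqn: Sigma}, trivializing $\mathcal{O}(1)$ by $z,x,y$ at the three points, we have
\[
H^0(\mathcal{O}_{\Sigma}(k))=\C[w]/(w^3)\oplus\C\oplus\C.
\]
Quadrics surject onto this space for $k=2$.
The linear forms $z,w,x,y$ restrict to
\[
(1,0,0),\quad(w,0,0),\quad(-w^2,1,0),\quad(-w^2,0,1).
\]
They span the kernel of the functional
\[
\varphi_0(a_0+a_1w+a_2w^2,\,b_1,\,b_2)=a_2+b_1+b_2,
\]
which vanishes on no nonzero ideal.
The nonzero functional $\varphi(v)=\varphi_0(v/Q)$ on $\PP_3$ annihilates $u\PP_2+J_3$.
By Lemma \ref{lem: Lefschetz}, $\mathcal{D}$ is therefore a divisor with $T_g\mathcal{D}=\ker\varphi$.

We study the limits of the sheets of $\mathcal{I}$ at $g$.
Let $\partial\mathcal{I}$ be the boundary of $\mathcal{I}$ in the space of all pairs of a smooth cubic form and a hyperplane.
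It has dimension $\leq34$, and membership in it depends only on the restriction of the form to the hyperplane.
Suppose that $(g,\Pi')\in\partial\mathcal{I}$, with $\Pi'=(u'=0)$.
Since $g$ is general in $\mathcal{D}$, every component of $\partial\mathcal{I}$ through this point projects into $\mathcal{D}$.
Hence $g+u'\PP_2\subset\mathcal{D}$, and $\varphi(u'\PP_2)=0$.
Then $\varphi_0$ vanishes on the ideal generated by $u'|_{\Sigma}$.
So $u'|_{\Sigma}=0$, and $\Pi'$ equals $\Pi=(u=0)$.
Thus every sheet which does not tend to $\Pi$ extends over $g$ inside $\mathcal{I}$, together with its summand of $L$.

Next we show that at most two sheets tend to $\Pi$.
The product of the semi-universal deformation spaces of the singularities $A_3+2A_1$ has tangent space $H^0(\mathcal{O}_{\Sigma}(3))$.
Moving $\Pi$ to $u=l$ gives the first order deformation $lQ|_{\Sigma}$.
So the hyperplanes near $\Pi$ embed in this product as a smooth hypersurface, whose tangent space is the kernel of $\varphi$.
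When $g$ is perturbed, the hypersurface moves holomorphically.
The locus of type $A_2+2A_1$ is the curve along which both nodes persist and $w^4$ deforms to
\[
(w-\epsilon)^3(w+3\epsilon)=w^4-6\epsilon^2w^2+O(\epsilon^3).
\]
Since $\varphi(w^2,0,0)\ne0$, this curve meets the hypersurface with multiplicity $2$.
This gives the bound.

Finally, consider the line $g+\delta(w^3+uQ')$.
For general $Q'$ it meets $\mathcal{U}$, so $\mathcal{U}$ contains a small punctured disc of this line around $\delta=0$.
On this punctured disc $\Pi$ is special, and $C_1\cap C_2$ is given by $s^3=\delta w^3$.
A loop around $\delta=0$ preserves each $C_i$ and permutes these three points cyclically.
It has the required properties.
\end{proof}

\begin{proposition}\label{prop: independent}
If $\lambda$ is a nonzero local flat section of $L$, then $\nu^-(\lambda)$ is not constant.
\end{proposition}

\begin{proof}
The function $\nu^-(\lambda)$ is constant along the ${\rm GL}_5$-orbits.
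By Proposition \ref{prop: derivative}, its derivative for $\lambda=(\lambda_{\Pi})$ is
\[
\sum_{\Pi}c_{\Pi}\,u_{\Pi}^{-1}\colon R_3\to R_2,
\]
where $u_{\Pi}$ is an equation of $\Pi$, and $c_{\Pi}\ne0$ exactly when $\lambda_{\Pi}\neq0$.

The sections with constant $\nu^-$ form a sub local system $L'\subset L$.
Suppose that $L'\neq0$.
Since $\mathcal{I}$ is irreducible, $L'$ projects nontrivially to every summand.
Applying $\tau-1$, where $\tau$ is the monodromy in Lemma \ref{lem: loop}, we find a nonzero element of $L'$ with at most two nonzero components.
This gives $cu^{-1}+c'u'^{-1}=0$ with $c\neq0$ and $u,u'$ not proportional.
Multiplying by $u'$ and composing with $u$, we get $(cu'+c'u)R_2=0$.
Then $cu'+c'u$ annihilates $R_4$, so it is zero by Gorenstein duality.
This is a contradiction.
\end{proof}

\section{Generic points of marked families}\label{sec: generic}

In this section we fix a marked family $B$.
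We call $b\in B$ \textit{generic} if the Hodge structure $H$ at $b$ has endomorphism algebra $K$, and $\nu(\lambda)\notin H+\C\varpi$ for every nonzero $\lambda\in\bigoplus_iK\lambda_i$.
The components of Hodge loci \cite{CDK} and the zero loci of admissible higher normal functions \cite{BP} are algebraic.
Hence the non-generic points form a countable union of Zariski closed sets.

\subsection{Monodromy}

\begin{lemma}\label{lem: existence}
Suppose that $n=0$ at some point of $B$, and that $\nu^-(\lambda)$ is non-constant for every $\lambda\neq0$.
Then $B$ has generic points.
The first assumption is automatic if $\dim B=10$.
\end{lemma}

\begin{proof}
At a very general point the condition on $\nu$ holds, and $n=0$.
Then $H$ is an irreducible Hodge structure, and its endomorphism algebra is a field containing $K$.
Since $11$ is prime, this field is $K$ or has degree $22$.
In the latter case $\varpi$ is an eigenvector of a rational matrix with distinct eigenvalues.
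By local Torelli this happens only at countably many points.
The last assertion also follows from local Torelli.
\end{proof}

In the rest of this section we assume that $B$ has generic points.
By the \textit{monodromy group} we mean the identity component of the Zariski closure of the monodromy.
The group
\[
\G=H_{\C}^{\mu}\rtimes{\rm SL}(H_+)
\]
acts transitively on $\mathbb{D}$ by $(\varpi,\nu_i)\mapsto(a\varpi,a\nu_i+t_i)$.
Here $H_-$ is the dual representation of $H_+$.
These two representations are not isomorphic.

\begin{lemma}\label{lem: monodromy}
Let $S\to B$ be a non-constant morphism from a smooth irreducible variety, such that the closure of the image contains a generic point.
Then the monodromy group of $V$ over $S$ is $\G$.
\end{lemma}

\begin{proof}
A very general point of $S$ maps to a generic point.
There $H$ is of $K3$ type with endomorphism field $K$, so its Hodge group is the unitary group of $H$ over $K$ by Zarhin \cite{Za}.
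The monodromy group of $H$ is normal in the derived group ${\rm SU}(H)$ by \cite{An1}.
It is nontrivial, because the period map is not constant.
So it equals ${\rm SU}(H)$, whose complexification is ${\rm SL}(H_+)$.

The monodromy group of $V$ is an extension of ${\rm SU}(H)$ by a subrepresentation $U\subset H^{\mu}$.
The representation $H$ is irreducible over $\Q$, with endomorphism algebra $K$.
If $U\ne H^{\mu}$, there is thus a nonzero $(m_i)\in K^{\mu}$ such that $\sum m_it_i=0$ on $U$.
Put $\lambda=\sum m_i\lambda_i$, and consider the extension of $\Q(-3)$ by $H$ with class $\nu(\lambda)$.
Its monodromy group is the reductive group ${\rm SU}(H)$.
Hence, on a finite cover of $S$, its invariant part maps isomorphically to $\Q(-3)$.
The invariant part is a sub mixed Hodge structure by the theorem of the fixed part \cite{SZ}.
So $\nu(\lambda)\in H+\C\varpi$ everywhere on $S$, a contradiction.
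\end{proof}

\subsection{Isolation of generic points}

We use the Ax--Schanuel theorem in the following form.

\begin{theorem}[\cite{BCFN}, \cite{BT}]\label{thm: AS}
Consider an admissible graded-polarizable integral variation of mixed Hodge structure on a smooth irreducible variety $S$, with monodromy group $\G_S$.
Let $\sigma$ be a tuple of algebraic sections, written in a flat frame over a ball $\Delta$.
Let $A\subset\Delta$ be a connected complex submanifold, Zariski dense in $S$, such that $\sigma(A)$ lies in an algebraic set $\mathcal{Z}$.
If $\{a\in\G_S\mid a\sigma(b)\in\mathcal{Z}\}$ has codimension $\geq c$ for every $b\in\Delta$, then $\dim A\leq\dim S-c$.
\end{theorem}

Indeed, \cite[Theorem 1.3]{BT} says that the flat lift of $A$ to the period torsor has Zariski closure of dimension $\geq\dim A+\dim\G_S$.
Near this lift the torsor is $\Delta\times\G_S$, and the closure has codimension $\geq c$ in it.

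We define the real regulator of $a=(a_i)\in\C^{\mu}$ by
\[
r(a)=\sum_ia_i\bigl(\nu_i^+-\overline{\nu_i^-}\bigr)\ \in H_+/\C\varpi.
\]
It does not depend on the choice of $e_i,\gamma_i$.
By \eqref{eqn: torsion},
\begin{equation}\label{eqn: real}
r(a)\in N_+\quad\text{if $a\in K^{\mu}$ and $\textstyle\sum a_i\lambda_i$ is a relation.}
\end{equation}
Let $M\subset\C^{\mu}$ be a subspace of dimension $1$ or $19$.
We denote by $B(M)\subset B$ the real analytic set where $r\colon M\to H_+/\C\varpi$ fails to have maximal rank.
The target has dimension $10$, so in both cases the linear maps of non-maximal rank have codimension $10$.

\begin{proposition}\label{prop: isolated}
Let $b\in B$ be generic.
\begin{enumerate}
\item If $\pi(b)$ lies in an algebraic set $\mathcal{Z}\subset\mathbb{D}$ of codimension $\geq10$, then $b$ is isolated in $\pi^{-1}(\mathcal{Z})$.
\item If $b\in B(M)$, then $b$ is isolated in $B(M)$.
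\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise $\pi^{-1}(\mathcal{Z})$ contains an irreducible germ of a curve through $b$.
Let $S$ be the smooth locus of its Zariski closure.
By Lemma \ref{lem: monodromy} the monodromy group over $S$ acts transitively on $\mathbb{D}$.
Theorem \ref{thm: AS}, applied to a smooth piece of the curve, gives $1\leq\dim S-10$.
This is impossible.

(2) Let $\bar{B}$ be the complex conjugate variety, with the conjugate marked family.
This family has the same underlying local system, with the conjugate Hodge filtration.
We keep the labels $H_{\pm}$ of the original family.
Its periods
\[
\varpi'(\bar{b})=\overline{\varpi(b)}\in H_-,\qquad\nu_i'(\bar{b})=\overline{\nu_i(b)}
\]
are holomorphic on $\bar{B}$.

If $b$ is not isolated, $B(M)$ contains a non-constant real analytic arc $\alpha$ through $b$.
We complexify it to the holomorphic curve $\theta\mapsto(\alpha(\theta),\overline{\alpha(\bar{\theta})})$ in $B\times\bar{B}$.
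By analytic continuation, both of the maps
\begin{align}
M\to H_+/\C\varpi,&\qquad a\mapsto\textstyle\sum a_i(\nu_i^+-\nu_i'^+),\label{eqn: plus}\\
\bar{M}\to H_-/\C\varpi',&\qquad a\mapsto\textstyle\sum a_i(\nu_i'^--\nu_i^-)\label{eqn: minus}
\end{align}
have non-maximal rank along this curve.
Let $S$ be the smooth locus of its Zariski closure.
By Lemma \ref{lem: monodromy}, the monodromy group $\G_S\subset\G\times\G$ surjects onto both factors.
By Goursat's lemma, its image in ${\rm SL}(H_+)^2$ is either the whole group or the graph of an automorphism.
Its unipotent radical $U\subset H_{\C}^{\mu}\oplus H_{\C}^{\mu}$ is a subrepresentation which surjects onto both summands.

In the first case the four representations $H_{\pm}$ of the two factors are pairwise non-isomorphic, so $U$ is the whole space.
Translations by $U$ change \eqref{eqn: plus} and \eqref{eqn: minus} arbitrarily and independently.
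Hence Theorem \ref{thm: AS} applies with $c=20$.
This contradicts $\dim S\leq20$.

In the second case, on a finite cover of $S$, the local system $H_+$ of the first factor is isomorphic to $H_+$ or $H_-$ of the second.
By the theorem of the fixed part and Schur's lemma, such an isomorphism has pure Hodge type.
The Hodge numbers $(h^{3,1},h^{2,2},h^{1,3})$ of the first $H_+$ are $(1,10,0)$.
Those of the second $H_+$ and $H_-$ are $(0,10,1)$ and $(1,10,0)$.
So the isomorphism is with $H_-$, and it sends $\C\varpi$ to $\C\varpi'$.
By local Torelli, $\dim S\leq10$.

The corresponding isotypic part of $U$ lies in $H_+^{\mu}\oplus H_-^{\mu}$ and surjects onto the first summand.
It translates the $\nu_i^+$ arbitrarily and fixes the $\nu_i'^+$.
Hence Theorem \ref{thm: AS} applies to \eqref{eqn: plus} with $c=10$, again a contradiction.
\end{proof}

\subsection{Definable sets}\label{ssec: definable}

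The word \textit{definable} refers to the o-minimal structure $\R_{{\rm an},\exp}$.
We cover $B$ by finitely many simply connected open sets $\Delta$, each a product of discs and sectors in a normal crossing compactification.
We fix a branch of $\pi$ on each $\Delta$.
These branches are definable, because the flat and the algebraic definable structures of an admissible variation agree \cite[Theorem 1.2]{BM}.

\begin{lemma}\label{lem: definable}
A definable set $\mathcal{E}\subset B$ without generic points is not Zariski dense.
If $B$ is defined over a number field $k$, then some proper closed subset of $B$ contains $\mathcal{E}$ and all $k$-conjugates of its algebraic points.
\end{lemma}

\begin{proof}
The set $\mathcal{E}$ is a finite union of connected real analytic manifolds \cite{DM}.
Each of them is covered by countably many proper subvarieties.
By Baire's theorem and analytic continuation, it lies in one of these.
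The Zariski closure of $\mathcal{E}\cap B(\Qb)$ is then a proper closed set defined over $\Qb$, and has finitely many conjugates.
\end{proof}

\begin{corollary}\label{cor: real}
There are a definable set $\mathcal{E}\subset B$ without generic points and an integer $d_1$ such that $B(M)-\mathcal{E}$ has at most $d_1$ points for every $M$.
In particular, no $B(M)$ is Zariski dense.
\end{corollary}

\begin{proof}
The sets $B(M)$ form a definable family, so the number of their isolated points is uniformly bounded.
Let $\mathcal{E}$ be the set of points which are non-isolated points of some $B(M)$.
It has no generic point by Proposition \ref{prop: isolated} (2).
\end{proof}

\section{Maximal Picard number}\label{sec: CM}

In this section we work with the marked family $B=\A^{\circ}$ of \S\ref{ssec: u}.
It has generic points by Proposition \ref{prop: derivative} and Lemma \ref{lem: existence}.
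Let $\mathcal{S}\subset B$ be the set of points where $\rho(X)=21$ and the indecomposable part of $\xi_2$ is torsion.

\begin{proposition}\label{prop: CM}
The set $\mathcal{S}$ is not Zariski dense.
\end{proposition}

Assume the contrary.
By the proof of Theorem \ref{thm: all} (1), $\mathcal{S}$ consists of algebraic points.
It is stable under conjugation over $K$.
For $b\in\mathcal{S}$ put $d=[K(b):K]$.
We call a quantity attached to $b$ \textit{small} if it is at most $Cd^c$, with constants $C,c$ independent of $b$.
We fix a closed embedding of $B$ in an affine space over $K$, and denote the logarithmic Weil height by $h(b)$.
We write $T_{\Z}=T\cap\Lambda$ and $N_{\Z}=N\cap\Lambda$.

\subsection{Galois orbits}

\begin{lemma}\label{lem: small}
The index $[\Lambda:T_{\Z}\oplus N_{\Z}]$, the order $l$ of the indecomposable part of $\xi_2$, and the height $h(b)$ are small.
\end{lemma}

\begin{proof}
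Let $E/K$ be an elliptic curve with complex multiplication by $\OO$.
The Galois action on its torsion points is a character $\chi$ with open image in $\hat{\OO}^{\times}$, and $\chi\bar{\chi}$ is the cyclotomic character.
Since $\dim_KT=1$, the Hodge structure $T(2)$ is isomorphic to the space of $K$-antilinear endomorphisms of $H_1(E,\Q)$.
On the latter, the Galois group acts through $\chi/\bar{\chi}$.

By Andr\'e \cite{An2}, $H^2(X)$ is an abelian motive.
In particular, Hodge classes in tensor constructions on $H^2(X)$ and $H^1(E)$ are absolute Hodge.
The Galois group acts on a lattice of such classes through a finite group, whose order is bounded in terms of the rank.
So there is an extension $k'/K(b)$ of bounded degree whose absolute Galois group acts trivially on $N(2)$, and acts on $T(2)\otimes\hat{\Z}$ by the scalar $(\chi/\bar{\chi})^{\pm1}$.
It then acts on $T(3)\otimes\hat{\Z}$ by $\chi^2$ or $\bar{\chi}^2$.
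Its image under $\chi$ has index $O(d)$.

Let $\mathfrak{a}\subset\OO$ be a nonzero ideal.
Each of the subgroups
\begin{equation}\label{eqn: subgroups}
\{\alpha\mid\alpha\equiv\bar{\alpha}\bmod\mathfrak{a}\},\qquad\{\alpha\mid\alpha^2\equiv1\bmod\mathfrak{a}\}
\end{equation}
of $\hat{\OO}^{\times}$ has index $\gg|\OO/\mathfrak{a}|^{1/3}$.
Indeed, the first is $(\hat{\Z}+f\hat{\OO})^{\times}$, where $f\geq1$ is minimal with $f\sqrt{-3}\in\mathfrak{a}$.
Its index is at least $|(\Z/f)^{\times}|$, while $|\OO/\mathfrak{a}|\leq3f^2$.
For the second, the number of square roots of $1$ modulo $\mathfrak{a}$ is $O(2^j)$, where $j$ is the number of prime factors of $\mathfrak{a}$.

The module $\Lambda/(T_{\Z}\oplus N_{\Z})$ embeds both in $N/N_{\Z}$ and in $T/T_{\Z}\simeq K/\OO$.
So it is isomorphic to some $\OO/\mathfrak{a}$, and $\chi\equiv\bar{\chi}\bmod\mathfrak{a}$ over $k'$.
By \eqref{eqn: subgroups} its order is small.

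By specialization, $\xi_2$ has order $l$ also in $\CH^2(X_{\Qb},1)_{\ind}$.
Kahn \cite[Theorem 1]{Ka} proved that the torsion subgroup of this group is naturally isomorphic to ${\rm Br}(X_{\Qb})(1)$.
Since $H^3(X,\Z)=0$ (see \cite{To}), we have
\[
{\rm Br}(X_{\Qb})=(H^2(X,\Z(1))/{\rm NS}(X))\otimes\Q/\Z\simeq K/\OO.
\]
Over $k'$ the Galois group acts on the twist by $\chi^2$ or $\bar{\chi}^2$.
The cycle $\xi_2$ is defined over $K(b)$, so it gives an invariant element of order $l$.
Applying \eqref{eqn: subgroups} to its annihilator or the conjugate ideal, we see that $l$ is small.

For the height we use the half twist \cite{vG}.
The subspace $F^3H_+\oplus F^2H_-$ defines a variation of weight $1$ on $\Lambda$, polarized up to sign by $\langle\,\cdot\,,\sqrt{-3}\,\cdot\,\rangle$.
We obtain a map $b\mapsto A_b$ from $B$ to a moduli space of polarized abelian varieties.
It is algebraic by Borel's theorem, and has finite fibers by local Torelli.

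For $b\in\mathcal{S}$, the lattices $T_{\Z}$ and $N_{\Z}$ are free $\OO$-modules on which the complex structure is scalar.
So $A_b$ is related to $E^{11}$ by an isogeny of degree $[\Lambda:T_{\Z}\oplus N_{\Z}]$.
In particular, our map sends the dense set $\mathcal{S}$ of algebraic points to algebraic points, and is therefore defined over $\Qb$.
By \cite{Fa}, the Faltings height of $A_b$ is $O(\log2d)$, and hence so is the Weil height of its moduli point.
A morphism with finite fibers bounds the height of a point linearly by the height of its image (\cite{Si} and Noetherian induction).
Thus $h(b)=O(\log2d)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: CM}}

On each $\Delta$ of \S\ref{ssec: definable}, choose a flat $K$-basis $\epsilon_0,\dots,\epsilon_{10}$ of $H$ such that $\sum_{j\geq1}K\epsilon_j$ is positive definite.
Write $\varpi=\sum\varpi_j\epsilon_j^+$.
Then $\varpi_0\ne0$, because $\langle\varpi,\bar{\varpi}\rangle<0$.
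Consider the definable map
\[
\psi=\frac{1}{\varpi_0}\bigl(\varpi_1,\dots,\varpi_{10},\langle\varpi,\nu_1^-\rangle\bigr)\colon\Delta\to\C^{11}.
\]
We identify $\C^{11}$ with $\R^{22}$ in such a way that $K^{11}=\Q^{22}$.

We claim that for $b\in\mathcal{S}\cap\Delta$ the point $\psi(b)$ is rational, with small numerators and denominators.
Let $\tau$ be a generator of the $\OO$-module $T_{\Z}$.
We can compute $\psi(b)$ with $\tau^+$ in place of $\varpi$.
The coordinates of $\tau^+$ lie in $K$ and have bounded denominators.
By \eqref{eqn: torsion}, the same is true of $l\langle\tau^+,\nu_1^-\rangle$.
So it suffices to show that $\tau$ and $\nu_1^-(b)$ are small for a fixed flat norm.

The Hodge norm of $\tau$ is $|\langle\tau,\tau\rangle|^{1/2}$.
It is small by Lemma \ref{lem: small}, since ${\rm disc}(T_{\Z})\leq3[\Lambda:T_{\Z}\oplus N_{\Z}]^2$.
On $\Delta$, the Hodge norm and a flat norm differ at most by powers of the logarithms of the boundary coordinates \cite{CKS}.
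The function $\nu_1^-$ also grows at most like such a power.
Indeed, after a local cover making the monodromy unipotent, admissibility allows us to choose $e_1$ as a section of Deligne's extension \cite{Kas}, and $\nu_1^-$ does not depend on this choice.
Finally, these logarithms are $O(d(1+h(b)))$ at $b$, because $B$ is closed in the affine space.
The claim now follows from Lemma \ref{lem: small}.

The map $\psi$ is an immersion, so its fibers are finite.
We divide the sets $\Delta$ into finitely many definable pieces, each mapped homeomorphically onto its image.
We apply to these images the theorem of Pila and Wilkie \cite[Theorem 1.10]{PW}.
It says that, for a definable set $\mathcal{X}$ and $\varepsilon>0$, there is a definable subset $\mathcal{X}_{\varepsilon}$ with two properties:
every point of $\mathcal{X}_{\varepsilon}$ lies on a semialgebraic arc in $\mathcal{X}$; and $\mathcal{X}-\mathcal{X}_{\varepsilon}$ has $O(D^{\varepsilon})$ rational points with numerators and denominators at most $D$.

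Let $\mathcal{E}\subset B$ be the union of the inverse images of the sets $\mathcal{X}_{\varepsilon}$ in the corresponding pieces.
A semialgebraic arc lies on a complex algebraic curve in $\C^{11}$.
Moreover, $\psi$ is the composition of $\pi$ with a smooth morphism from the open set $\varpi_0\ne0$ of $\mathbb{D}$.
So every point of $\mathcal{E}$ is a non-isolated point of some $\pi^{-1}(\mathcal{Z})$ with ${\rm codim}\,\mathcal{Z}=10$.
By Proposition \ref{prop: isolated} (1), $\mathcal{E}$ has no generic point.

By Lemma \ref{lem: definable}, if $b\in\mathcal{S}$ lies outside a certain proper closed set, then none of its $d$ conjugates belongs to $\mathcal{E}$.
Our claim gives $d=O(d^{c\varepsilon})$, with $c$ independent of $\varepsilon$.
Taking $\varepsilon<1/c$, we find that $d$ is bounded.
Then $h(b)$ is bounded too, and there are only finitely many such $b$ by Northcott's theorem.
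This contradicts the density of $\mathcal{S}$.
\qed

\section{Proof of the main theorems}\label{sec: proof}

Theorem \ref{thm: all} (1) was proved in \S\ref{sec: derivative}.
In this section we deduce the remaining assertions.

\subsection{Proof of Theorem \ref{thm: all} (2)}

Suppose that infinitely many points of $\A^{\circ}$ have $n=0$ and a nonzero relation.
Let $B$ be a smooth affine dense open subset of a positive-dimensional component of their Zariski closure.
This is a marked family with $\mu=1$.
By Proposition \ref{prop: derivative}, $\nu^-(\lambda)$ is non-constant on $B$ for $\lambda\ne0$.
So $B$ has generic points by Lemma \ref{lem: existence}.
By \eqref{eqn: real}, our dense set of points lies in $B(\C)$, the set $B(M)$ for $M=\C$.
This contradicts Corollary \ref{cor: real}.
\qed

\subsection{Proof of Theorem \ref{thm: open}}

Take an affine dense open subset of $\A^{\circ}$ over which $G+uQ$ lies in $\mathcal{U}$.
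Let $B$ be a connected finite \'etale cover of it on which all special hyperplanes, the curves $C_1,C_2$ and their intersection points are labeled.
This is a marked family with $\mu=2700$, which we may take to be defined over a number field $k\supset K$.
The map $B\to\mathcal{M}$ is dominant with finite fibers.
Since $B$ is transversal to the ${\rm GL}_5$-orbits, Proposition \ref{prop: independent} and Lemma \ref{lem: existence} show that $B$ has generic points.
The image of a dense open subset of $B$ contains a dense open subset of $\mathcal{M}$.
Hence it suffices to prove each assertion outside a proper closed subset of $B$.

(1) Let $\mathcal{E}'\subset B$ be the set of points which, for one of the fixed branches of $\pi$, are non-isolated points of $\pi^{-1}(\mathcal{Z})$ for some affine linear subspace $\mathcal{Z}$ of codimension $11$.
It is definable.
By Proposition \ref{prop: isolated} (1) and Lemma \ref{lem: definable}, it is not Zariski dense.

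Suppose that a non-algebraic point $b$ has a relation $\lambda\neq0$.
Then the variety $S$ in Lemma \ref{lem: spread} has positive dimension.
On a ball in $S$ we have
\[
\varpi\in(N^{\perp})_+,\qquad\nu^-(\lambda)\in\beta^-+N_-.
\]
These conditions define an affine linear subspace of codimension $n+(11-n)=11$.
So a ball in $S$ lies in $\mathcal{E}'$, and $b$ lies in the Zariski closure of $\mathcal{E}'$.
Outside this closure a non-algebraic point has no nonzero relation, and $\Xi^p(W)\simeq\OO^{2700}\simeq\Z^{5400}$.

(2) Suppose that $\rho(X)\leq19$, i.e., $n\leq9$.
If $19$ of the $\lambda_i$ are relations, then \eqref{eqn: real} shows that $b\in B(M)$ for the corresponding coordinate subspace $M$.
There are finitely many coordinate subspaces, and no $B(M)$ is Zariski dense by Corollary \ref{cor: real}.
Outside their closures, at most $18$ special hyperplanes give a torsion indecomposable part.
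For $\rho(X)=1$ and $\rho(X)=21$, we remove from $\mathcal{M}$ the finite set of Theorem \ref{thm: all} (2) and the closure of the image of $\mathcal{S}$.
The latter has dimension $\leq9$ by Proposition \ref{prop: CM}.

(3) By (1) we may assume that $b$ is algebraic.
Take $\mathcal{E}$ and $d_1$ as in Corollary \ref{cor: real}.
By Lemma \ref{lem: definable} we may assume that no $k$-conjugate of $b$ lies in $\mathcal{E}$.
Suppose that the relations at $b$ contain a $K$-subspace of dimension $19$ and $n\leq9$, or a $K$-subspace of dimension $1$ and $n=0$.
Let $M\subset\C^{\mu}$ be its complex span.
All conjugates of $b$ have the same relations and the same Picard number.
By \eqref{eqn: real} they all lie in $B(M)-\mathcal{E}$.
Hence $[k(b):k]\leq d_1$, and $W$ is defined over a number field of degree at most $d_0:=d_1[k:\Q]$.

If $W$ is not defined over such a field, the rank of $\Xi^p(W)$ is therefore at least $2(2700-18)=5364$ when $n\leq9$, and is $5400$ when $n=0$.
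\qed

\end{document}
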